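\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{corollary}[prop]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\begin{document}
\title[A short proof for the Bruhat order on clans]{A short proof of the rank criterion for the Bruhat order on clans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wyser showed that containment between closures of $GL_p\times GL_q$-orbits on the flag variety of $\C^{p+q}$ is decided by three families of rank inequalities. We prove this, together with the resulting description of the orbit closures, by a short argument in linear algebra. The argument changes one subspace of a flag at a time. Its main point is that the conditions on the new subspace are nested, so that they can all be met at once.
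\end{abstract}

\maketitle

\section{Introduction}

A symmetric subgroup $K$ of a complex reductive group $G$ has finitely many orbits on the flag variety $G/B$. Inclusion of closures orders these orbits, and the resulting \emph{Bruhat order} was studied by Richardson and Springer \cite{RS90,RS93}. Their general description of it is recursive. For a particular pair $(G,K)$ one would like to compare two orbits directly, as one compares Schubert varieties of type $A$ through their rank matrices.

Wyser \cite{Wyser} found such a criterion for the pair $(GL_{p+q},GL_p\times GL_q)$. Here we give a short proof of his theorem.

Let $n=p+q$, and write $\C^n=V_+\oplus V_-$, where $V_+=\langle e_1,\dots,e_p\rangle$ and $V_-=\langle e_{p+1},\dots,e_n\rangle$. Let $\theta$ be the linear map acting by $\pm1$ on $V_\pm$, and let $\pi=(1+\theta)/2$ be the projection to $V_+$. The group $K=GL(V_+)\times GL(V_-)$ is the centralizer of $\theta$ in $GL_n$. It acts on the variety $X$ of complete flags
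\[
F=(0=F_0\subset F_1\subset\dots\subset F_n=\C^n),
\]
and its orbits are labelled by the following objects \cite{MO,Yamamoto}.

\begin{definition}
A \textbf{$(p,q)$-clan} is a partition of $\{1,\dots,n\}$ into pairs and singletons, with a sign $+$ or $-$ on each singleton, such that the signs add up to $p-q$. We write it as a word of length $n$, marking the two members of each pair by a common numeral.
\end{definition}

For instance, the $(2,2)$-clan $1{+}{-}1$ has the pair $\{1,4\}$, a plus at $2$ and a minus at $3$. The \emph{rank numbers} of a clan $\gamma$ are:
\begin{enumerate}
\item for $1\le i\le n$, the number $\gamma(i;+)$ of plus signs and pairs lying within $\{1,\dots,i\}$;
\item for $1\le i\le n$, the number $\gamma(i;-)$ of minus signs and pairs lying within $\{1,\dots,i\}$;
\item for $1\le i<j\le n$, the number $\gamma(i;j)$ of pairs $\{s,t\}$ with $s\le i$ and $t>j$.
\end{enumerate}
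Let $Q_\gamma$ be the orbit labelled by $\gamma$ (see Theorem~\ref{thm:orbits}), and let $Y_\gamma$ be its closure.

\begin{theorem}[{\cite[Theorem 1.2]{Wyser}}]\label{thm:bruhat}
Two $(p,q)$-clans $\gamma$ and $\tau$ satisfy $Y_\gamma\subseteq Y_\tau$ exactly when
\begin{enumerate}
\item $\gamma(i;+)\ge\tau(i;+)$ for all $i$;
\item $\gamma(i;-)\ge\tau(i;-)$ for all $i$; and
\item $\gamma(i;j)\le\tau(i;j)$ for all $i<j$.
\end{enumerate}
\end{theorem}

\begin{corollary}[{\cite[Corollary 1.3]{Wyser}}]\label{cor:closure}
A flag $F$ belongs to $Y_\tau$ exactly when
\begin{enumerate}
\item $\dim(F_i\cap V_+)\ge\tau(i;+)$ for all $i$;
\item $\dim(F_i\cap V_-)\ge\tau(i;-)$ for all $i$; and
\item $\dim(\pi(F_i)+F_j)\le j+\tau(i;j)$ for all $i<j$.
\end{enumerate}
\end{corollary}

\begin{remark}
The proof in \cite{Wyser} shows that the order defined by the inequalities is generated by ten kinds of moves on clans. This takes a long case analysis, which draws on Incitti's work on involutions \cite{Incitti}. The moves are then realized by explicit degenerations. We use neither the moves nor the Bruhat order on involutions, and we do not recover the list of moves. The only result we quote about $K$-orbits is their labelling by clans, which is needed to state the theorem.
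\end{remark}

\begin{remark}
Two other approaches lead to more general results. Gandini and Maffei \cite{GM} determined the Bruhat order for all Hermitian symmetric varieties, proving a conjecture of Richardson and Ryan \cite[Conjecture 5.6.2]{RS93}. They work with root systems and with involutions in the Weyl group. They first treat the orbits lying over a single Schubert cell, and use this as the base of an induction.

One can also regard $(F,V_+,V_-)$ as a representation of a quiver of type $D$; see Kinser and Rajchgot \cite{KR}. Bongartz's theorem \cite{Bongartz} then describes degenerations by dimensions of Hom spaces. Smirnov \cite{Smirnov} gave an elementary treatment of the resulting rank criterion for two subspaces and a flag, by means of several families of moves on the Auslander--Reiten quiver.
\end{remark}

\begin{remark}
Induction along the $\PP^1$-fibrations of the flag variety is the method of Richardson and Springer \cite{RS90}. It is also used in \cite{GM}, which is the earlier proof closest in strategy to this one. Lemma~\ref{lem:lift} below is an analogue of the lifting property of Coxeter groups \cite[Proposition 2.2.7]{BB}. The contribution of this paper is a direct proof of that property for the rank inequalities, through the inclusions \eqref{eq:chain}. It does not require sorting the two orbits according to the type of a simple root.
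\end{remark}

Section~\ref{sec:known} recalls the labelling of the orbits and rewrites the rank numbers in a symmetric form. Section~\ref{sec:proofs} contains the proofs.

\section{Deriving the rank criterion}

\subsection{The orbits and their rank numbers}\label{sec:known}

We use the following description of the orbits, recalled in this form in \cite[Theorem 2.1]{Wyser}.

\begin{theorem}[\cite{Yamamoto}]\label{thm:orbits}
For a $(p,q)$-clan $\gamma$, let $Q_\gamma$ consist of the flags $F$ with
\[
\dim(F_i\cap V_\pm)=\gamma(i;\pm),\qquad \dim(\pi(F_i)+F_j)=j+\gamma(i;j)
\]
for all $i$ and all $i<j$, respectively. Then $\gamma\mapsto Q_\gamma$ is a bijection from the $(p,q)$-clans to the $K$-orbits on $X$.
\end{theorem}

For a flag $F$, put $F^+=V_+$, $F^-=V_-$, and $F^j=\theta F_j$ for $0\le j\le n$. Define
\[
d_F(i,a)=\dim(F_i\cap F^a)\qquad\text{for } 0\le i\le n,\quad a\in\{+,-,0,1,\dots,n\}.
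\]
For $0\le i,j\le n$ we have
\begin{equation}\label{eq:sym}
d_F(i,j)=d_F(j,i),\qquad d_F(i,i)=d_F(i,+)+d_F(i,-).
\end{equation}
The first identity comes from applying $\theta$. The second holds because $F_i\cap\theta F_i$ is $\theta$-stable, with eigenspaces $F_i\cap V_\pm$.

If $i<j$, then $\pi(F_i)+F_j=\theta F_i+F_j$, since $\theta=2\pi-1$ and $F_i\subset F_j$. This space has dimension $i+j-d_F(i,j)$. Hence, for $F\in Q_\gamma$,
\begin{equation}\label{eq:dictionary}
d_F(i,\pm)=\gamma(i;\pm),\qquad d_F(i,j)=i-\gamma(i;j)\quad(1\le i<j\le n).
\end{equation}

\begin{definition}
For flags $F$ and $H$, write $F\preceq H$ if $d_F(i,a)\ge d_H(i,a)$ for all $i$ and $a$.
\end{definition}

By \eqref{eq:sym} and \eqref{eq:dictionary}, flags $F\in Q_\gamma$ and $H\in Q_\tau$ satisfy $F\preceq H$ exactly when the inequalities of Theorem~\ref{thm:bruhat} hold. It therefore remains to prove the following statement, in which clans do not appear.

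\begin{theorem}\label{thm:flags}
For $F,H\in X$, we have $F\in\overline{K\cdot H}$ if and only if $F\preceq H$.
\end{theorem}

\subsection{Proofs of Theorem~\ref{thm:bruhat} and Corollary~\ref{cor:closure}}\label{sec:proofs}

For $1\le k<n$, the \emph{$k$-pencil} through a flag $F$ is the set of flags $F'$ with $F'_i=F_i$ for all $i\ne k$. It is the projective line of the plane $F_{k+1}/F_{k-1}$. The proof has three steps.
\begin{enumerate}
\item If $F\preceq H$ and $H$ moves in its $k$-pencil, then $F$ can be moved in its own $k$-pencil so as to keep the relation.
\item If $H$ is not $\theta$-stable, then for a suitable $k$ the variety $\overline{K\cdot H}$ is a union of $k$-pencils, and the $k$-pencil through $H$ contains a simpler flag.
\item Induction reduces the theorem to the case where $H$ is $\theta$-stable.
\end{enumerate}

\begin{lemma}\label{lem:lift}
Suppose that $F\preceq H$, and let $H'$ be any flag in the $k$-pencil through $H$. Then some flag $F'$ in the $k$-pencil through $F$ satisfies $F'\preceq H'$.
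\end{lemma}

\begin{proof}
Let $A=\{+,-,0,1,\dots,n\}\setminus\{k\}$. For $i\ne k$ and $a\in A$, the number $d(i,a)$ is constant along any $k$-pencil. So every $F'$ in the $k$-pencil through $F$ satisfies
\begin{equation}\label{eq:given}
d_{F'}(i,a)=d_F(i,a)\ge d_{H'}(i,a)\qquad(i\ne k,\ a\in A).
\end{equation}
By \eqref{eq:sym}, it suffices to choose $F'$ so that
\begin{equation}\label{eq:want}
d_{F'}(k,a)\ge d_{H'}(k,a)\qquad(a\in A).
\end{equation}
Call $a\in A$ \emph{critical} if $d_{H'}(k,a)>d_F(k-1,a)$. If $a$ is not critical, then \eqref{eq:want} holds for $a$ whatever $F'$ is. We may thus assume that critical indices exist.

Let $P_a$ be the image of $F_{k+1}\cap F^a$ in the plane $F_{k+1}/F_{k-1}$. If $a$ is critical, then $P_a\ne0$, because
\[
d_F(k+1,a)\ge d_{H'}(k+1,a)\ge d_{H'}(k,a)>d_F(k-1,a).
\]
Moreover, \eqref{eq:want} holds for $a$ as soon as the line $F'_k/F_{k-1}$ lies in $P_a$, since then
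\[
d_{F'}(k,a)=d_F(k-1,a)+1\ge d_{H'}(k-1,a)+1\ge d_{H'}(k,a).
\]
So we need only find a line contained in $P_a$ for every critical $a$.

For either choice of sign,
\begin{equation}\label{eq:chain}
P_0\subseteq\dots\subseteq P_{k-1}\subseteq P_\pm\subseteq P_{k+1}\subseteq\dots\subseteq P_n.
\end{equation}
Only the two inclusions involving $P_\pm$ need comment. If $x\in F_{k+1}\cap\theta F_{k-1}$, then $x\pm\theta x$ lies in $F_{k+1}\cap V_\pm$ and is congruent to $x$ modulo $F_{k-1}$. If $x\in F_{k+1}\cap V_\pm$, then $x=\pm\theta x\in\theta F_{k+1}$.

Thus $P_+$ and $P_-$ are the only two of these spaces that can be incomparable. But if $+$ and $-$ are both critical, then so is $k-1$. Indeed, by \eqref{eq:sym},
\begin{align*}
d_{H'}(k,k-1)&\ge d_{H'}(k,k)-1=d_{H'}(k,+)+d_{H'}(k,-)-1\\
&>d_F(k-1,+)+d_F(k-1,-)=d_F(k-1,k-1).
\end{align*}
Hence one of the spaces $P_a$ with $a$ critical is contained in all the others. It is nonzero, and we take $F'_k/F_{k-1}$ to be any line in it.
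\end{proof}

Call a flag $H$ \emph{$\theta$-stable} if $\theta H_i=H_i$ for all $i$, and in that case put $h(H)=0$. Otherwise, let $j$ be least with $\theta H_j\ne H_j$, and let $k$ be least with $\theta H_j\subseteq H_{k+1}$. Then $1\le j\le k<n$, and we put $h(H)=n(n-j)+k$. This positive integer drops if $j$ increases, or if $j$ stays fixed and $k$ decreases.

\begin{lemma}\label{lem:descent}
Suppose that $H$ is not $\theta$-stable, and let $j,k$ be as above. Then:
\begin{enumerate}
\item the $k$-pencil through $H$ contains a flag $H'$ with $h(H')<h(H)$;
\item $\overline{K\cdot H}$ is a union of $k$-pencils.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $v\in H_j\setminus H_{j-1}$. Since $H_{j-1}$ is $\theta$-stable, we have $\theta H_j=H_{j-1}+\C\,\theta v$. Hence $v\in H_k$ and $\theta v\in H_{k+1}\setminus H_k$.

(1) Take $H'_k=H_{k-1}+\C(v+\theta v)$. If $k=j$, then $H'_1,\dots,H'_j$ are all $\theta$-stable. If $k>j$, then $H'_i=H_i$ for $i\le j$; also $v\in H_{k-1}$, so $\theta v\in H'_k$ and $\theta H'_j\subseteq H'_k$. Either way $h(H')<h(H)$.

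(2) Choose $u\in H_k\setminus H_{k-1}$ and a linear form $\varphi$ on $\C^n$ with $\varphi(H_{k-1})=0$ and $\varphi(u)=1$. The linear map
\[
N(x)=\varphi(x)\,\theta v+\varphi(\theta x)\,v
\]
commutes with $\theta$. It preserves $H_i$ for $i>k$, because its image lies in $H_{k+1}$. It also preserves $H_i$ for $i<k$. Indeed, for $x\in H_i$ we then have $N(x)=\varphi(\theta x)v$, which lies in $H_i$ if $i\ge j$, and is zero if $i<j$ because $\theta x\in H_i$. Finally, $N(u)\in\theta v+H_k$, so $u$ and $N(u)$ give a basis of $H_{k+1}/H_{k-1}$.

For all but finitely many $t\in\C$, the map $1+tN$ is invertible, and so belongs to $K$. It fixes $H_i$ for $i\ne k$ and sends $H_k$ to $H_{k-1}+\C(u+tN(u))$. Thus $K\cdot H$ contains all but finitely many points of the $k$-pencil through $H$. Its closure $Y$ contains that whole pencil and, being $K$-stable, the $k$-pencil through every point of $K\cdot H$.

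The map $\rho$ that forgets the $k$th subspace of a flag is a $\PP^1$-bundle, hence an open map. So the union $\rho^{-1}(\rho(X\setminus Y))$ of the $k$-pencils not contained in $Y$ is open. It misses $K\cdot H$, and therefore misses $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flags}]
Each function $F\mapsto d_F(i,a)$ is $K$-invariant and upper semicontinuous. So $F\in\overline{K\cdot H}$ implies $F\preceq H$.

Conversely, let $F\preceq H$. We argue by induction on $h(H)$. If $H$ is $\theta$-stable, then
\[
i=d_H(i,+)+d_H(i,-)\le d_F(i,+)+d_F(i,-)\le i
\]
for every $i$. So $F$ is $\theta$-stable too, and $d_F(i,\pm)=d_H(i,\pm)$. The two flags therefore have adapted bases of $\theta$-eigenvectors with the same sequence of eigenvalues. The linear map taking one basis to the other commutes with $\theta$, so $F\in K\cdot H$.

If $H$ is not $\theta$-stable, take $k$ and $H'$ from Lemma~\ref{lem:descent}. By Lemma~\ref{lem:lift}, the $k$-pencil through $F$ contains a flag $F'\preceq H'$, and by induction $F'\in\overline{K\cdot H'}$. Now $\overline{K\cdot H}$ is a union of $k$-pencils. It therefore contains $H'$, hence $\overline{K\cdot H'}$, hence $F'$, and hence $F$.
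\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bruhat} and Corollary~\ref{cor:closure}]
Let $F\in Q_\gamma$ and $H\in Q_\tau$. As $Y_\tau$ is closed and $K$-stable, $Y_\gamma\subseteq Y_\tau$ is equivalent to $F\in Y_\tau$. By Theorem~\ref{thm:flags} this is equivalent to $F\preceq H$, which by \eqref{eq:sym} and \eqref{eq:dictionary} is equivalent to the inequalities of Theorem~\ref{thm:bruhat}. By Theorem~\ref{thm:orbits}, those are the conditions on $F$ in Corollary~\ref{cor:closure}, and every flag lies in some $Q_\gamma$.
\end{proof}

\begin{example}
We illustrate one step of the induction, with $p=q=2$. Take
\[
F=\langle e_1,e_2,e_3,e_4\rangle\in Q_{++--},\qquad H=\langle e_1+e_3,\,e_2+e_4,\,e_1,\,e_2\rangle\in Q_{1212},
\]
so that $F\preceq H$. Lemma~\ref{lem:descent} gives $(j,k)=(1,2)$ and
\[
H'=\langle e_1+e_3,\,e_1,\,e_2+e_4,\,e_2\rangle\in Q_{1122}.
\]
The relation $F\preceq H'$ fails, since $d_F(2,-)=0$ and $d_{H'}(2,-)=1$. The critical indices in Lemma~\ref{lem:lift} are $-$, $3$ and $4$. The smallest of the corresponding spaces is $P_-$, which is spanned by the class of $e_3$. We obtain $F'=\langle e_1,e_3,e_2,e_4\rangle\in Q_{+-+-}$, and $F'\preceq H'$.
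\end{example}

\end{document}
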